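\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,array}
\usepackage[left=1in,right=1in,top=1.5in,bottom=1.5in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Rob}{\mathcal{R}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\trace}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Regularized robustness of magic]{The regularized robustness of magic is given by single-copy witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The robustness of magic is submultiplicative, and its growth rate on tensor powers governs the cost of simulating quantum circuits by sampling stabilizer states. We show that, for every state, this rate is a maximum over complex witnesses acting on one copy. A multiplicative norm, obtained by pairing an operator with its complex conjugate, decides which real witnesses are admissible. We then prove that the rate of the noisy Toffoli state of fidelity $f$ is exactly $(32f-7)/11$ for $9/16\leq f\leq 39/40$. The same expression is correct to within $2.4\cdot10^{-5}$ up to $f=1$. For the magic state of the $T$ gate, we prove that the rate lies between $(1+2\sqrt2)/3=1.2761\ldots$ and $1.2837$. The previous lower bound was $1.2071$.
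\end{abstract}

\maketitle

\section{Introduction}

In this paper, we study how the robustness of magic of $\rho^{\otimes r}$ grows with $r$, where $\rho$ is a fixed state of $m$ qubits. The \emph{robustness of magic} was introduced by Howard and Campbell \cite{howard-campbell} as
\[
\Rob(\rho)=\min\Big\{\sum_\phi|c_\phi| \;:\; \rho=\sum_\phi c_\phi\,|\phi\rangle\langle\phi|\Big\},
\]
where $\phi$ runs over the stabilizer vectors and the $c_\phi$ are real. Stabilizer circuits become universal when they are supplied with copies of a suitable magic state \cite{bravyi-kitaev}. By sampling from a decomposition as above, one can estimate the output probabilities of such a circuit, and the number of samples is proportional to $\Rob(\rho^{\otimes r})^2$ when $r$ copies of $\rho$ are used. Since $\Rob$ is submultiplicative, the cost per copy is described by the \emph{regularized robustness}
\[
\Rob^{\reg}(\rho)=\lim_{r\to\infty}\Rob(\rho^{\otimes r})^{1/r}=\inf_{r\geq1}\Rob(\rho^{\otimes r})^{1/r}.
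\]

The problem of evaluating this limit goes back to \cite{howard-campbell}, where it was observed that entangled stabilizer vectors give cheaper decompositions of product states. For the magic state of the $T$ gate, which up to a Clifford unitary is
\[
\rho_H=\frac12\Big(I+\frac{X+Z}{\sqrt2}\Big),
\]
that paper gives $1.207\leq\Rob^{\reg}(\rho_H)\leq1.299$. The upper bound comes from a linear program for five copies. The lower bound comes from the $\ell^1$ norm of the Pauli coefficients, a multiplicative quantity which appeared earlier in \cite{campbell}. For the magic state of the Toffoli gate, this norm equals $15/8$, while the robustness of one copy is $23/9$. Heinrich and Gross \cite{heinrich-gross} used symmetries to reach about ten copies of single-qubit states. They also introduced a hierarchy of upper bounds, in which only a few qubits may be entangled at a time, and a numerical fit led them to a growth rate of about $1.283$ for $\rho_H$. Other monotones, which are multiplicative on single-qubit states and lead to faster simulators of a different kind, were studied in \cite{bbccgh,seddon}. They are smaller than $\Rob$ and do not determine its growth. To our knowledge, $\Rob^{\reg}$ has not been evaluated for any multi-qubit state outside the stabilizer polytope.

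Our results concern the limit itself, and no computation on many copies is involved. We call an $m$-qubit operator $S$, not necessarily Hermitian, a \emph{tensor-stable witness} if
\begin{equation}\label{eq:stable}
|\langle\phi|S^{\otimes r}|\phi\rangle|\leq1\qquad\text{for all $r\geq1$ and all stabilizer vectors $\phi$ of $mr$ qubits.}
\end{equation}
Let $\Pi$ be the projection onto the Toffoli state $\psi=\mathrm{CCZ}\,|+\rangle^{\otimes3}$, and let
\[
\rho_f=f\,\Pi+(1-f)\,\frac{I-\Pi}{7}
\]
be its depolarized version of fidelity $f$. The following theorem collects our main results.

\begin{theorem}\label{thm:intro}
\leavevmode
\begin{enumerate}
\item For every state $\rho$, the number $\Rob^{\reg}(\rho)$ is the maximum of $|\trace(S\rho)|$ over all tensor-stable witnesses $S$.
\item For $9/16\leq f\leq39/40$,
\[
\Rob^{\reg}(\rho_f)=\frac{32f-7}{11}.
\]
For $39/40<f\leq1$, the left hand side is at least the right hand side, and exceeds it by less than $2.4\cdot10^{-5}$. In particular, $\Rob^{\reg}(\Pi)=2.2727\ldots$.
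\item One has
\[
\frac{1+2\sqrt2}{3}\leq\Rob^{\reg}(\rho_H)\leq\lambda,
\]
where $\lambda=1.28364\ldots$ is the algebraic number defined in \eqref{eq:lambda}. Moreover, $\lambda$ is the exact growth rate for decompositions into products of one- and two-qubit stabilizer vectors.
\end{enumerate}
\end{theorem}

Thus the optimal sampling overhead for $r$ gates of type $T$ is $2^{(\alpha+o(1))r}$ with $0.703<\alpha<0.721$, where the earlier lower bound on $\alpha$ was $0.543$. The last assertion of the theorem accounts for the value found numerically in \cite{heinrich-gross}. We stress that for the two pure states $\Pi$ and $\rho_H$ we obtain only the stated intervals, and not the exact values.

The proofs use two tools. The first is a norm $N$, defined by a finite maximum, which we show to be multiplicative under tensor products. It turns the infinitely many conditions \eqref{eq:stable} into a finite check for real witnesses. The second is Gelfand's spectral radius formula, applied in a Banach algebra of symmetric tensors. It allows us to prove upper bounds without constructing any decomposition. This use of duality is in the spirit of Strassen's asymptotic spectrum \cite{strassen}, with complex characters in place of positive ones.

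We proceed in the following order. Section \ref{sec:prelim} recalls what we need about stabilizer vectors. In Section \ref{sec:norm} we study the norm $N$, and in Section \ref{sec:duality} we prove the single-copy formula. These results are applied to Toffoli states in Section \ref{sec:toffoli} and to $\rho_H$ in Section \ref{sec:H}. Appendix \ref{sec:extremal} contains two elementary optimization problems which are needed for the upper bounds.

\section{Stabilizer vectors and syndrome projections}\label{sec:prelim}

We fix the notation for stabilizer groups, introduce the Bell vectors attached to them, and state a normal form. For background, see \cite[Chapter 10]{nielsen-chuang}.

\subsection*{Stabilizer groups}
A \emph{Pauli operator} is a tensor product of the matrices $I,X,Y,Z$, multiplied by $\pm1$. A \emph{Clifford unitary} is a unitary which permutes the Pauli operators by conjugation. A \emph{stabilizer group} is a commutative group $G$ of Pauli operators with $-I\notin G$. Its \emph{syndrome projections} are
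\begin{equation}\label{eq:syndrome}
P_\chi=\frac1{|G|}\sum_{g\in G}\chi(g)\,g,
\end{equation}
where $\chi$ runs over the characters of $G$. If $|G|=2^j$, a Clifford unitary brings them simultaneously to the form $|u\rangle\langle u|\otimes I$, with $u\in\{0,1\}^j$. Conjugation by Pauli operators permutes the syndrome projections of $G$ transitively. By \eqref{eq:syndrome}, the sum of two distinct ones is a syndrome projection of a subgroup of index two.

A \emph{stabilizer vector} is a unit vector in the range of a syndrome projection of rank one. Stabilizer vectors are preserved by tensor products and by Clifford unitaries, and their projections span the full matrix algebra. If $\phi$ is a stabilizer vector and $g$ is a Pauli operator with $g\phi\perp\phi$, then $(\phi+g\phi)/\sqrt2$ is again a stabilizer vector, since it is obtained from $\phi$ by measuring $g$.

\subsection*{Bell vectors}
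To a syndrome projection $P$ on $m$ qubits we attach the unit vector
\[
\Omega_P=\frac{1}{\sqrt{\trace P}}\,(P\otimes I)\sum_{x\in\{0,1\}^m}|x\rangle\otimes|x\rangle,
\]
and we write $\Omega=\Omega_I$. For every unitary $U$, one has $(U\otimes\bar U)\Omega_P=\Omega_{UPU^*}$, where the bar denotes entrywise complex conjugation. Hence $\Omega_P$ is a stabilizer vector. Its first marginal is $P/\trace P$. If $P$ and $P'$ have the same rank, then
\begin{equation}\label{eq:bell}
\langle\Omega_P|A\otimes B|\Omega_{P'}\rangle=\frac{\trace(PAP'B^T)}{\trace P}.
\end{equation}

\subsection*{Three parties}
We use the following result of Bravyi, Fattal and Gottesman.

\begin{theorem}[\cite{bfg}]\label{thm:bfg}
Let the qubits of a stabilizer vector be divided among three parties. After each party applies a suitable Clifford unitary, the vector is a tensor product of single-qubit vectors $|0\rangle$, of vectors $(|00\rangle+|11\rangle)/\sqrt2$ shared by two of the parties, and of vectors $(|000\rangle+|111\rangle)/\sqrt2$ shared by all three.
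\end{theorem}

\section{Conjugate pairs and their associated norm}\label{sec:norm}

In this section we obtain a finite criterion for tensor stability. All the lower bounds of the paper come from it. For an operator $A$ on $m$ qubits, we denote the normalized Hilbert--Schmidt norm by $\|A\|_2=(2^{-m}\trace A^*A)^{1/2}$.

\begin{definition}\label{def:N}
For an operator $A$ on $m$ qubits, let
\[
N(A)=\max\left(\frac{\trace(PAP'A^*)}{\trace P}\right)^{1/2}.
\]
The maximum is taken over all stabilizer groups, including the trivial one, and over all pairs $P,P'$ of syndrome projections of the same group, equal or not.
\end{definition}

Equivalently, $N(A)$ is the largest value of $\|\langle u|U^*AU|v\rangle\|_2$, where $U$ is a Clifford unitary, $u,v\in\{0,1\}^j$ for some $0\leq j\leq m$, and the block $\langle u|U^*AU|v\rangle$ acts on the remaining $m-j$ qubits. The norm $N$ is invariant under Clifford conjugation, under complex conjugation, and under multiplication by Pauli operators. Taking $P=P'$ of rank one gives
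\begin{equation}\label{eq:N-dominates}
|\langle\phi|A|\phi\rangle|\leq N(A)\qquad\text{for every stabilizer vector }\phi.
\end{equation}

The diagonal terms $P=P'$ in Definition \ref{def:N} were considered in \cite{bbccgh} for $A$ a pure state. There, the normal form for two parties and the Cauchy--Schwarz inequality are used to give a criterion for the multiplicativity of the stabilizer fidelity. We extend that argument to arbitrary operators, for which the terms $P\neq P'$ are also needed.

\begin{theorem}\label{thm:mult}
For all multi-qubit operators $A$ and $B$, one has $N(A\otimes B)=N(A)N(B)$.
\end{theorem}

\begin{proof}
The inequality $\geq$ follows by restricting the maximum to product groups.

For the converse, write $P'=gPg$ with $g$ a Pauli operator. As $g$ is a tensor product, it can be absorbed into $A$ and $B$ without changing $N(A)$ or $N(B)$. It is therefore enough to prove that, for every syndrome projection $P$,
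\begin{equation}\label{eq:goal}
\frac{\trace\big[P(A\otimes B)P(A\otimes B)^*\big]}{\trace P}\leq N(A)^2N(B)^2.
\end{equation}

We apply Theorem \ref{thm:bfg} to $\Omega_P$. The three parties are the qubits of $A$, the qubits of $B$, and the purifying qubits. The Clifford unitaries of the first two parties can be absorbed into $A$ and $B$, and we trace out the third party. The qubits of $A$ then split into registers $O,C,E,F$, and those of $B$ into registers $O',C',E',F'$, in such a way that
\[
P=|0\rangle\langle0|_{OO'}\otimes\Big(\sum_{u\in\{0,1\}^c}|u,u\rangle\langle u,u|_{CC'}\Big)\otimes|\Omega\rangle\langle\Omega|_{EE'}\otimes I_{FF'}.
\]
Here $C$ and $C'$ have $c$ qubits each, $E$ and $E'$ have $e$ qubits each, and any of the registers may be empty. Put
\[
A_{uv}=\langle0,u|A|0,v\rangle_{OC},\qquad B_{uv}=\langle0,u|B|0,v\rangle_{O'C'}.
\]
These operators act on $EF$ and on $E'F'$, respectively. The compression of $A\otimes B$ to the range of $P$ is the $2^c\times2^c$ block matrix whose blocks, acting on $FF'$, are
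\[
L_{uv}=\langle\Omega|A_{uv}\otimes B_{uv}|\Omega\rangle_{EE'}.
\]
Fix $u,v$, and expand $A_{uv}=\sum_{i,j}|i\rangle\langle j|_E\otimes a_{ij}$ and $B_{uv}=\sum_{i,j}|i\rangle\langle j|_{E'}\otimes b_{ij}$. Then $L_{uv}=2^{-e}\sum_{i,j}a_{ij}\otimes b_{ij}$. Since $\|A_{uv}\|_2^2=2^{-e}\sum_{i,j}\|a_{ij}\|_2^2$, and likewise for $B_{uv}$, the Cauchy--Schwarz inequality gives
\[
\|L_{uv}\|_2\leq2^{-e}\sum_{i,j}\|a_{ij}\|_2\|b_{ij}\|_2\leq\|A_{uv}\|_2\|B_{uv}\|_2.
\]
Consequently, the left hand side of \eqref{eq:goal} equals
\begin{align*}
2^{-c}\sum_{u,v}\|L_{uv}\|_2^2
&\leq\Big(2^{-c}\sum_{u,v}\|A_{uv}\|_2^2\Big)\max_{u,v}\|B_{uv}\|_2^2\\
&=\big\|\langle0|A|0\rangle_O\big\|_2^2\;\max_{u,v}\|B_{uv}\|_2^2.
\end{align*}
By the block description of $N$, the two factors are at most $N(A)^2$ and $N(B)^2$.
\end{proof}

To see how far this bound is from being optimal, we test conjugate pairs on Bell vectors. This device was used for quantum channels in \cite{hayden-winter}, and for the stabilizer fidelity in \cite{bbccgh}.

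\begin{corollary}\label{cor:criterion}
If $N(S)\leq1$, then $S$ is a tensor-stable witness. The conjugate pair $S\otimes\bar S$ is a tensor-stable witness if and only if $N(S)\leq1$. In particular, an operator $S$ with real entries is a tensor-stable witness if and only if $N(S)\leq1$.
\end{corollary}

\begin{proof}
If $N(S)\leq1$, then both $S$ and $S\otimes\bar S$ satisfy \eqref{eq:stable}, by \eqref{eq:N-dominates} and Theorem \ref{thm:mult}.

Conversely, suppose that $S\otimes\bar S$ is tensor-stable, and let $P,P'$ attain the maximum in Definition \ref{def:N}. By \eqref{eq:bell}, the numbers $\langle\Omega_Q|S\otimes\bar S|\Omega_{Q'}\rangle$ with $Q,Q'\in\{P,P'\}$ are non-negative, and one of them is $N(S)^2$. If $P=P'$, this gives $N(S)\leq1$ at once. Otherwise, write $P'=gPg$ with $g$ a Pauli operator. The vector $\Omega_{P'}=(g\otimes\bar g)\Omega_P$ is orthogonal to $\Omega_P$, so
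\[
\phi_r=\frac{\Omega_P^{\otimes r}+\Omega_{P'}^{\otimes r}}{\sqrt2}
\]
is a stabilizer vector. Hence $1\geq\langle\phi_r|(S\otimes\bar S)^{\otimes r}|\phi_r\rangle\geq\frac12N(S)^{2r}$ for all $r$, and again $N(S)\leq1$.

Finally, if $S$ is real and tensor-stable, then so is $S\otimes S=S\otimes\bar S$.
\end{proof}

\section{A single-copy formula for the regularized robustness}\label{sec:duality}

We now prove the first part of Theorem \ref{thm:intro}. The same argument covers decompositions with limited entanglement, like those of \cite{heinrich-gross}, so we treat both cases together.

Fix $m$ and write $M=M_{2^m}(\C)$. We regard $mr$ qubits as $r$ blocks of $m$ qubits. For $k\in\{1,2,\ldots,\infty\}$, let $\mathcal F_{r,k}$ be the set of vectors which are tensor products of stabilizer vectors along some partition of the $r$ blocks into groups of at most $k$ blocks. For $A\in M^{\otimes r}$, put
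\[
\Rob_k(A)=\min\Big\{\sum_{\phi}|c_\phi|\;:\;A=\sum_{\phi\in\mathcal F_{r,k}}c_\phi\,|\phi\rangle\langle\phi|,\quad c_\phi\in\C\Big\}.
\]
This is a norm on $M^{\otimes r}$. It is invariant under permutations of the blocks, and it satisfies $\Rob_k(A\otimes B)\leq\Rob_k(A)\Rob_k(B)$. For Hermitian $A$, the coefficients can be replaced by their real parts, so the case $k=\infty$ gives back $\Rob$. We set
\[
\Rob_k^{\reg}(\rho)=\lim_{r\to\infty}\Rob_k(\rho^{\otimes r})^{1/r}.
\]

Let $\mathcal W_k$ be the set of $S\in M$ which satisfy \eqref{eq:stable} for all finite $r\leq k$. Thus $\mathcal W_\infty$ is the set of tensor-stable witnesses. Since expectations factor over the groups of a partition, $S\in\mathcal W_k$ if and only if $|\langle\phi|S^{\otimes r}|\phi\rangle|\leq1$ for all $r\geq1$ and all $\phi\in\mathcal F_{r,k}$.

\begin{theorem}\label{thm:duality}
For every state $\rho\in M$ and every $k\in\{1,2,\ldots,\infty\}$,
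\[
\Rob_k^{\reg}(\rho)=\max_{S\in\mathcal W_k}|\trace(S\rho)|.
\]
\end{theorem}

\begin{proof}
Let $S\in\mathcal W_k$, and let $\rho^{\otimes r}=\sum c_\phi|\phi\rangle\langle\phi|$ with $\phi\in\mathcal F_{r,k}$. Then
\[
|\trace(S\rho)|^r=\Big|\sum_\phi c_\phi\langle\phi|S^{\otimes r}|\phi\rangle\Big|\leq\sum_\phi|c_\phi|.
\]
Hence $|\trace(S\rho)|\leq\Rob_k^{\reg}(\rho)$, and it remains to find an $S$ for which equality holds.

Let $\Sigma$ denote the average over all permutations of the blocks. It does not increase $\Rob_k$. The symmetric algebra of the vector space $M$ is
\[
\C\oplus\bigoplus_{r\geq1}\Sigma(M^{\otimes r}),\qquad\text{with the product}\quad A\cdot B=\Sigma(A\otimes B).
\]
We give it the norm $\|(A_r)_{r\geq0}\|=|A_0|+\sum_{r\geq1}\Rob_k(A_r)$. This norm is submultiplicative, so the completion $\mathcal A$ is a commutative unital complex Banach algebra.

View $\rho$ as an element of degree one. Its $r$-th power in $\mathcal A$ is $\rho^{\otimes r}$, so by Gelfand's formula its spectral radius is $\Rob_k^{\reg}(\rho)$. In a commutative unital complex Banach algebra, the spectrum of an element is compact and consists of the values of the characters on that element. Moreover, every character has norm one \cite[Chapters 10 and 11]{rudin}. There is thus a character $\theta$ of $\mathcal A$ with
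\[
|\theta(\rho)|=\Rob_k^{\reg}(\rho).
\]

The restriction of $\theta$ to $M$ has the form $A\mapsto\trace(SA)$ for some $S\in M$. By multiplicativity,
\[
\theta\big(\Sigma(A_1\otimes\cdots\otimes A_r)\big)=\prod_{i=1}^r\trace(SA_i)\qquad(A_1,\ldots,A_r\in M).
\]
By linearity, $\theta(\Sigma A)=\trace(S^{\otimes r}A)$ for all $A\in M^{\otimes r}$. For $\phi\in\mathcal F_{r,k}$, this yields
\[
|\langle\phi|S^{\otimes r}|\phi\rangle|=\big|\theta\big(\Sigma(|\phi\rangle\langle\phi|)\big)\big|\leq\Rob_k(|\phi\rangle\langle\phi|)\leq1.
\]
So $S\in\mathcal W_k$, and $|\trace(S\rho)|=\Rob_k^{\reg}(\rho)$.
\end{proof}

The conditions defining $\mathcal W_k$ are not linear in $S$. Nevertheless, one can reduce by the symmetries of $\rho$, as was done for the linear program in \cite{heinrich-gross}.

\begin{lemma}\label{lem:twirl}
Let $\Gamma$ be a finite group of Clifford unitaries which commute with $\rho$. Then the maximum in Theorem \ref{thm:duality} is attained by an operator which commutes with $\Gamma$.
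\end{lemma}

\begin{proof}
Given $S\in\mathcal W_k$, put $S'=|\Gamma|^{-1}\sum_{U\in\Gamma}U^*SU$. Then $S'$ commutes with $\Gamma$, and $\trace(S'\rho)=\trace(S\rho)$. The number $\langle\phi|(S')^{\otimes r}|\phi\rangle$ is the average of $\langle\phi'|S^{\otimes r}|\phi'\rangle$ over the stabilizer vectors $\phi'=(U_1\otimes\cdots\otimes U_r)\phi$, with $U_1,\ldots,U_r\in\Gamma$. Hence $S'\in\mathcal W_k$.
\end{proof}

\section{The growth rate for Toffoli states}\label{sec:toffoli}

In this section we evaluate the formula of Theorem \ref{thm:duality} for the states $\rho_f$. We write $D=I-2|111\rangle\langle111|$ for the CCZ gate, so that $\psi=D|+\rangle^{\otimes3}$. We begin with the witness.

\begin{proposition}\label{prop:witness}
The operator $S=(32\,\Pi-7I)/11$ satisfies $N(S)\leq1$.
\end{proposition}

\begin{proof}
We first check that $|\langle\psi|g|\psi\rangle|\leq1/2$ for every Pauli operator $g\neq\pm I$. Up to a phase, $g=X^aZ^z$ with $a,z\in\F_2^3$, and
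\[
\langle\psi|X^aZ^z|\psi\rangle=\frac18\sum_{x\in\F_2^3}D_{x,x}\,D_{x+a,x+a}\,(-1)^{z\cdot x}.
\]
If $a=0$ and $z\neq0$, this vanishes. If $a\neq0$, the product $D_{x,x}D_{x+a,x+a}$ equals $-1$ at exactly two points. The expression is then $1/2$ for $z=0$, and it belongs to $\{0,\pm1/2\}$ for $z\neq0$.

Let $P$ be a syndrome projection of a group of order $2^j$. Put $d=\trace P=2^{3-j}$ and $p=\langle\psi|P|\psi\rangle$. By \eqref{eq:syndrome},
\[
0\leq p\leq p_j:=2^{-j}\Big(1+\frac{2^j-1}{2}\Big),\qquad(p_0,p_1,p_2,p_3)=\Big(1,\frac34,\frac58,\frac9{16}\Big).
\]
On the range of $P$, the operator $11\,PSP$ has the eigenvalue $32p-7$ once and the eigenvalue $-7$ with multiplicity $d-1$. Since $|32p-7|\leq32p_j-7$, we get
\begin{equation}\label{eq:diag}
121\,\frac{\trace(PSPS)}{d}\leq\frac{(32p_j-7)^2+49(d-1)}{d}.
\end{equation}

Now let $P'\neq P$ be another syndrome projection of the same group, and put $p'=\langle\psi|P'|\psi\rangle$. The sum $P+P'$ is a syndrome projection of a group of order $2^{j-1}$, so $p+p'\leq p_{j-1}$. Since $11\,PSP'=32\,P\Pi P'$, we get
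\begin{equation}\label{eq:offdiag}
121\,\frac{\trace(PSP'S)}{d}=\frac{1024\,pp'}{d}\leq\frac{256\,p_{j-1}^2}{d}.
\end{equation}

The right hand sides take the following values.
\[
\begin{array}{c|cccc}
j&0&1&2&3\\ \hline
\text{bound \eqref{eq:diag}}&121&109&109&121\\
\text{bound \eqref{eq:offdiag}}&-&64&72&100
\end{array}
\]
None of them exceeds $121$, so $N(S)\leq1$.
\end{proof}

For the upper bound, only two stabilizer vectors are needed: a product vector on one copy, and the Bell vector on two copies.

\begin{theorem}\label{thm:toffoli}
For $9/16\leq f\leq39/40$,
\[
\Rob^{\reg}(\rho_f)=\Rob_2^{\reg}(\rho_f)=\frac{32f-7}{11}.
\]
For $39/40<f\leq1$,
\[
0\leq\Rob^{\reg}(\rho_f)-\frac{32f-7}{11}\leq\sqrt{\frac{32+2\sqrt{154}}{11}}-\frac{25}{11}<2.4\cdot10^{-5}.
\]
\end{theorem}

\begin{proof}
By Corollary \ref{cor:criterion}, the operator of Proposition \ref{prop:witness} is a tensor-stable witness. Theorem \ref{thm:duality} then gives, for every $f$,
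\[
\Rob_2^{\reg}(\rho_f)\geq\Rob^{\reg}(\rho_f)\geq\frac{32f-7}{11}.
\]

We turn to the upper bound on $\Rob_2^{\reg}(\rho_f)$. For an affine bijection $\pi$ of $\F_2^3$, let $U_\pi$ be the Clifford unitary $|x\rangle\mapsto|\pi(x)\rangle$. Consider the group $\Gamma$ of all unitaries
\[
DU_\pi D=(D\,U_\pi DU_\pi^*)\,U_\pi.
\]
The factor in brackets is either the identity, or a diagonal matrix which changes the sign at exactly two points of $\F_2^3$. The indicator function of two points is a product of two affine functions, so this factor is a Clifford unitary. Hence $\Gamma$ consists of Clifford unitaries, and they all fix $\psi$. The affine group acts $2$-transitively on $\F_2^3$, so the commutant of the $U_\pi$ is spanned by $I$ and $(|+\rangle\langle+|)^{\otimes3}$. The commutant of $\Gamma$ is therefore spanned by $I$ and $\Pi$.

By Lemma \ref{lem:twirl}, we have $\Rob_2^{\reg}(\rho_f)=|\trace(S\rho_f)|$ for some $S\in\mathcal W_2$ of the form
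\[
S=(\ell+7b)\,\Pi+(\ell-9b)(I-\Pi),\qquad\ell,b\in\C.
\]
With $\kappa=16f-9\in[0,7]$, one has $\trace(S\rho_f)=\ell+\kappa b$.

The stabilizer vector $|+\rangle^{\otimes3}$ has squared overlap $9/16$ with $\psi$, so the expectation of $S$ in this vector is $\ell$. Since $S^T=S$, formula \eqref{eq:bell} gives
\[
\langle\Omega|S\otimes S|\Omega\rangle=\frac{(\ell+7b)^2+7(\ell-9b)^2}{8}=\ell^2-14\ell b+77b^2.
\]
Both expectations have modulus at most one. The condition $f\leq39/40$ is the same as $\kappa\leq33/5$, and $1+2\kappa/11=(32f-7)/11$. The two upper bounds now follow from Lemma \ref{lem:extremal-toffoli}.
\end{proof}

\begin{remark}
Regularization makes a difference for every $f>9/16$. Indeed, the bound $p\leq p_3=9/16$ shows that $(32\,\Pi-9I)/9$ has expectation in $[-1,1]$ in every stabilizer vector. Hence $\Rob(\rho_f)\geq(32f-9)/9$, which is larger than the upper bounds of Theorem \ref{thm:toffoli}.
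\end{remark}

\section{The magic state of the $T$ gate}\label{sec:H}

We finally treat $\rho_H$ by the same method. The function
\[
h(q)=3\sqrt{1+q^2}+2\sqrt2\,q-\sqrt{1-q^2}
\]
is increasing on $[0,1]$, and $h(0.52)<4<h(0.5205)$. Let $q_0$ be the solution of $h(q_0)=4$, and put
\begin{equation}\label{eq:lambda}
\lambda=\Big(q_0+\sqrt{1+q_0^2}\Big)^{1/2}=1.28364\ldots
\end{equation}

\begin{theorem}\label{thm:H}
For every $r\geq1$, one has $\Rob(\rho_H^{\otimes r})\geq\big((1+2\sqrt2)/3\big)^r$. Moreover,
\[
\frac{1+2\sqrt2}{3}\leq\Rob^{\reg}(\rho_H)\leq\Rob_2^{\reg}(\rho_H)=\lambda.
\]
\end{theorem}

\begin{proof}
Let $S_0=(I+2X+2Z)/3$. On one qubit, $N(S_0)$ is the largest of $\|S_0\|_2$ and the moduli of the matrix entries of $S_0$ in the eigenbases of $X$, $Y$ and $Z$. We have $\|S_0\|_2^2=(1+4+4)/9=1$. In the eigenbasis of $X$ or of $Z$, the diagonal entries are $1$ and $-1/3$, and the other entries have modulus $2/3$. In the eigenbasis of $Y$, the diagonal entries are $1/3$, and the other entries have modulus $2\sqrt2/3<1$. So $N(S_0)=1$, and $S_0$ is a tensor-stable witness by Corollary \ref{cor:criterion}. As $\trace(S_0\rho_H)=(1+2\sqrt2)/3$, the lower bounds follow.

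It remains to compute $\Rob_2^{\reg}(\rho_H)$. The Hadamard gate commutes with $\rho_H$. By Lemma \ref{lem:twirl}, we may restrict the maximum to operators
\[
S=aI+b(X+Z),\qquad a,b\in\C,
\]
for which $\trace(S\rho_H)=a+\sqrt2\,b$.

The expectations of $S$ in one-qubit stabilizer vectors are $a$ and $a\pm b$. A two-qubit stabilizer vector is either a product or maximally entangled. In the second case, its three non-trivial stabilizers act non-trivially on both qubits, and their first factors are $X$, $Y$ and $Z$. At most two of them contribute to the expectation of $S\otimes S$, which is thus $a^2+jb^2$ for an integer $j$ with $|j|\leq2$. The value $j=2$ occurs for $\Omega$, and $j=-2$ occurs for the singlet. By convexity of the modulus, $S\in\mathcal W_2$ if and only if
\[
|a\pm b|\leq1\qquad\text{and}\qquad|a^2\pm2b^2|\leq1.
\]
By Lemma \ref{lem:extremal-H}, the maximum of $|a+\sqrt2\,b|$ under these conditions is $\lambda$.
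\end{proof}

\begin{remark}
The lower bound extends to products of different states. Let $\rho_1,\ldots,\rho_r$ be single-qubit states with Bloch vectors $(x_i,y_i,z_i)$. Applying Theorem \ref{thm:mult} to Pauli conjugates of $S_0$ gives
\[
\Rob(\rho_1\otimes\cdots\otimes\rho_r)\geq\prod_{i=1}^r\frac{1+2|x_i|+2|z_i|}{3}.
\]
\end{remark}

\begin{remark}
No witness with real entries improves on $S_0$. After averaging as in Lemma \ref{lem:twirl}, such a witness has real $a,b$ with $|a+b|\leq1$ and $a^2+2b^2\leq1$. Then $|a+4b|\leq3$, and
\[
|a+\sqrt2\,b|=\Big|\frac{4-\sqrt2}{3}(a+b)+\frac{\sqrt2-1}{3}(a+4b)\Big|\leq\frac{1+2\sqrt2}{3}.
\]
On the other hand, the complex maximizer of Lemma \ref{lem:extremal-H} has $\|S\|_2>1$, so Corollary \ref{cor:criterion} does not apply to it. We do not know whether it is tensor-stable. If it is, then $\Rob^{\reg}(\rho_H)=\lambda$.
\end{remark}

\appendix
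\section{Two extremal problems in two complex variables}\label{sec:extremal}

We prove here the estimates used in Sections \ref{sec:toffoli} and \ref{sec:H}. Both rely on the identity
\begin{equation}\label{eq:identity}
|z^2+tw^2|^2=\big(|z|^2-t|w|^2\big)^2+4t\,\big(\re(z\bar w)\big)^2,
\end{equation}
which holds for all complex $z,w$ and all real $t$.

\begin{lemma}\label{lem:extremal-toffoli}
Let $\ell,b\in\C$ satisfy $|\ell|\leq1$ and $|\ell^2-14\ell b+77b^2|\leq1$. Put
\[
\Delta(\kappa)=|\ell+\kappa b|-\Big(1+\frac{2\kappa}{11}\Big).
\]
Then $\Delta(\kappa)\leq0$ for $0\leq\kappa\leq33/5$, and
\[
\Delta(\kappa)\leq\sqrt{\frac{32+2\sqrt{154}}{11}}-\frac{25}{11}\qquad\text{for }\ 33/5\leq\kappa\leq7.
\]
\end{lemma}

\begin{proof}
The function $\Delta$ is convex, $\Delta(0)\leq0$, and the constant in the second bound is positive. It is therefore enough to prove the first bound at $\kappa=33/5$ and the second at $\kappa=7$.

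Put $z=77b-7\ell$, so that $z^2+28\ell^2=77(\ell^2-14\ell b+77b^2)$. With $u=|z|^2-28|\ell|^2$ and $v=\re(z\bar\ell)$, identity \eqref{eq:identity} gives $u^2+112v^2\leq77^2$. For real $c$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:cs}
|z+c\ell|^2=u+2cv+(c^2+28)|\ell|^2\leq77\sqrt{1+\frac{c^2}{28}}+c^2+28.
\end{equation}
Note that $\ell+\kappa b=\frac{\kappa}{77}(z+c\ell)$ for $c=7+77/\kappa$.

For $\kappa=33/5$ we have $c=56/3$, and the right hand side of \eqref{eq:cs} is $847/3+3388/9=(77/3)^2$. Hence $|\ell+\kappa b|\leq11/5=1+2\kappa/11$.

For $\kappa=7$ we have $c=18$, and the right hand side of \eqref{eq:cs} is $352+22\sqrt{154}$. Hence $|\ell+7b|^2\leq(32+2\sqrt{154})/11$.
\end{proof}

\begin{lemma}\label{lem:extremal-H}
The maximum of $|a+\sqrt2\,b|$ over all $a,b\in\C$ with $|a\pm b|\leq1$ and $|a^2\pm2b^2|\leq1$ is the number $\lambda$ defined in \eqref{eq:lambda}.
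\end{lemma}

\begin{proof}
Put
\[
s=|a|^2+2|b|^2,\qquad t=2|b|^2-|a|^2,\qquad q=2\sqrt2\,\re(a\bar b).
\]
Then $|a+\sqrt2\,b|^2=s+q$. Expanding the square and using \eqref{eq:identity}, the conditions on $a+b$, $a^2+2b^2$ and $a^2-2b^2$ become, respectively,
\begin{equation}\label{eq:three}
3s-t+2\sqrt2\,q\leq4,\qquad t^2+q^2\leq1,\qquad s^2-q^2\leq1.
\end{equation}

If $q\leq q_0$, the third inequality gives $s+q\leq q+\sqrt{1+q^2}\leq\lambda^2$. If $q\geq q_0$, the first two give
\[
3(s+q)\leq4+\sqrt{1-q^2}+(3-2\sqrt2)\,q.
\]
The right hand side is decreasing on $[1/2,1]$, and it equals $3\lambda^2$ at $q=q_0$ because $h(q_0)=4$. So $s+q\leq\lambda^2$ in this case as well.

To attain the bound, let $s_0=\sqrt{1+q_0^2}$ and $t_0=\sqrt{1-q_0^2}$, and choose
\[
a=\sqrt{\frac{s_0-t_0}{2}},\qquad b=e^{i\pi/4}\,\frac{\sqrt{s_0+t_0}}{2}.
\]
Then $(s,t,q)=(s_0,t_0,q_0)$, and all three inequalities in \eqref{eq:three} are equalities. Since $q_0>0$, we also have $|a-b|\leq|a+b|=1$. Thus $(a,b)$ is admissible, and $|a+\sqrt2\,b|^2=s_0+q_0=\lambda^2$.
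\end{proof}

\end{document}
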